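# Maximum noise levels for vortex solitons in optical fibers filled with a repumped atomic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly the pump intensity and the atomic density may fluctuate before a vortex soliton in a gas-filled hollow-core fiber loses its charge. The closed Λ-scheme, for which levels of 5–7% were reported, cannot sustain the proposed soliton at all. An incoherent repump supplies the missing gain. For the repumped, weakly dissipative fiber we derive a critical noise level that bounds the tolerance from above, and we prove that it is attained under an explicit condition on the modal losses. The stability proof covers every topological charge, unlimited distances, and all bounded three-dimensional perturbations that are not phase-matched to mode beats. If $R$ is the ratio of unsaturated gain to loss, the tolerance approaches 100% with a deficit of exact order $R^{-3/4}$.

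## I. Introduction

Dissipative optical vortices are of interest for data transmission because the balance of gain and loss restores their amplitude, while their integer charge can carry a symbol [1]. Stable vortices of Ginzburg–Landau equations have been found with diffusion [2], inhomogeneous loss [3], trapping potentials [4] and localized gain [5–7]. In these works stability is established by variational approximations and numerical calculations.

A real channel fluctuates along its whole length. Prokhorov *et al.* [8] studied this problem for a hollow fiber filled with Λ-type atoms. They reduced the density matrix equations to a cubic–quintic equation and propagated a charge-one vortex numerically over 16.1 m. It survived root-mean-square fluctuations up to 5.1% in the pump and 7.4% in the density, and they recommended a Bose-condensed gas. Recent tests of vortices against disorder also use simulations at levels of a few percent [9]. The rigorous theory of noisy rotating waves [10,11] assumes deterministic stability and small noise, and concerns long but finite intervals. We know of no exact threshold for noise of finite amplitude.

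In this paper we obtain such a threshold. The mechanism is spatial hole burning, which is known to favor circulating over standing waves in lasers [12,13]. The gain comes from incoherent pumping, proposed earlier for temporal dissipative solitons [14]. By a vortex soliton we mean a localized state whose amplitude is fixed by nonlinear gain and loss. Here it is confined by the fiber, much as the states of Ref. [4] are held by a trap.

Section II treats the atomic response and formulates the propagation equation. Section III derives the critical level for the two modes of charge $\pm S$. Section IV states and proves the main result for the full equation. Its limits are discussed in the Conclusion.

## II. Density matrix equations and probe propagation in a Λ-type medium

A probe with Rabi frequency $\Omega_p$ couples $|b\rangle$ to the excited state $|a\rangle$, and a pump $\Omega$ couples $|c\rangle$ to $|a\rangle$. The excited state decays at the rate $\Gamma=\Gamma_{ab}+\Gamma_{ac}$. We add incoherent transfer $b\to c$ at a rate $W$. With the local fields $\tilde\Omega_p=\Omega_p+\chi_{ba}\sigma_{ba}$ and $\tilde\Omega=\Omega+\chi_{ca}\sigma_{ca}$, the equations are

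$$
\begin{aligned}
\partial_t\sigma_{ba}&=[i\Delta_b-\tfrac12(\Gamma+W)]\sigma_{ba}-i\tilde\Omega_p(\sigma_{bb}-\sigma_{aa})-i\tilde\Omega\sigma_{bc},\\
\partial_t\sigma_{ca}&=(i\Delta_c-\tfrac12\Gamma)\sigma_{ca}-i\tilde\Omega(\sigma_{cc}-\sigma_{aa})-i\tilde\Omega_p\sigma_{cb},\\
\partial_t\sigma_{bc}&=(i\Delta_b-i\Delta_c-\tfrac12W)\sigma_{bc}+i\tilde\Omega_p\sigma_{ac}-i\tilde\Omega^*\sigma_{ba},\\
\partial_t\sigma_{bb}&=2\,\mathrm{Im}(\Omega_p^*\sigma_{ba})+\Gamma_{ab}\sigma_{aa}-W\sigma_{bb},\\
\partial_t\sigma_{cc}&=2\,\mathrm{Im}(\Omega^*\sigma_{ca})+\Gamma_{ac}\sigma_{aa}+W\sigma_{bb},
\end{aligned}\tag{1}
$$

with $\mathrm{tr}\,\sigma=1$, and

$$
\left(\partial_t+c\partial_z-\tfrac{i}{2}cD\nabla_\perp^2\right)\Omega_p=-ig^2N\sigma_{ba}.\tag{2}
$$

Here $g$ is the coupling constant, $N$ is proportional to the density, and $D$ is the diffraction parameter. For $W=0$ these are the starting equations of Ref. [8].

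Consider that case first. Equation (2) and the equation for $\sigma_{bb}$ give the usual photon balance,

$$
(\partial_t+c\partial_z)\int|\Omega_p|^2d^2r=g^2\int N\,(\partial_t\sigma_{bb}-\Gamma_{ab}\sigma_{aa})\,d^2r.\tag{3}
$$

The system (1) has Lindblad form, so $\sigma_{aa}\ge0$. A stationary probe therefore never gains power, whatever the detunings, local fields, pump and density. Integration over time gives the same conclusion for the energy of a pulse entering a dark fiber with the atoms in $|b\rangle$.

Ref. [8] also includes an amplitude loss of $0.03r^2$ per diffraction length, which is 1.61 mm. The reported vortex has $\overline{r^2}\approx1.8$. A beam of this size loses a factor $e$ in power at least every 1.5 cm, so it cannot be a soliton of Eqs. (1) and (2). The gain in the cubic–quintic equation comes from freezing the populations, whose changes contribute already at cubic order. We do not dispute the simulations of that envelope equation itself.

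Now take $W>0$, zero detunings and a dilute gas, $\chi=0$. Choose the fields real and put $\sigma_{ba}=ix$, $\sigma_{ca}=-iy$, $\sigma_{bc}=-w$. The other quadratures obey damped homogeneous equations and vanish. The steady state satisfies

$$
\begin{gathered}
\tfrac12(\Gamma+W)x=\Omega_p(\sigma_{aa}-\sigma_{bb})+\Omega w,\qquad
\tfrac12\Gamma y=\Omega(\sigma_{cc}-\sigma_{aa})-\Omega_pw,\\
\tfrac12Ww=\Omega_py-\Omega x,\qquad
W\sigma_{bb}=2\Omega_px+\Gamma_{ab}\sigma_{aa},\qquad
2\Omega y=2\Omega_px+\Gamma\sigma_{aa}.
\end{gathered}
$$

Substituting the last three relations into the first gives $x=Q\Omega_p\sigma_{aa}$. The second relation and the trace then give $\sigma_{aa}$:

$$
Q=\frac{2(W+\Gamma_{ac})}{W(\Gamma+W)+4\Omega^2},\qquad
\frac1{\sigma_{aa}}=2+\frac{\Gamma_{ab}}W+\frac{(\Gamma+2Q\Omega_p^2)(\Gamma W+4\Omega_p^2)}{4W\Omega^2}.\tag{4}
$$

The gain is positive and proportional to $NQ\sigma_{aa}$. For a weak pump it is proportional to $N\Omega^2q(I)$, where

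$$
q(I)=\frac1{(1+I)(1+\beta I)},\qquad I=\frac{4|\Omega_p|^2}{\Gamma W},\qquad \beta=\frac{W+\Gamma_{ac}}{W+\Gamma}.\tag{5}
$$

The relative error is $O(\Omega^2)$ uniformly in $I$. Both kinds of noise thus enter through one factor $n$, the product of density and pump intensity divided by its nominal value.

We scale the core to the unit disk and write the scalar propagation equation as

$$
\partial_\xi U=-iHU+\frac\eta2\left[\mathcal N(U)-\mathcal DU+F\right],\qquad
\mathcal N(U)=\left[R\,n\,p\,q(|U|^2)+ik(|U|^2)\right]U.\tag{6}
$$

Its ingredients are as follows.

- $H=-\frac12\nabla_\perp^2+V(r)$, with $U=0$ on the wall and a bounded index profile $V\ge0$.
- $\mathcal D=\gamma H+B$ with $\gamma>0$. The first term is wall leakage, which in a capillary is proportional to the modal eigenvalue [15]. The bounded operator $B\ge0$ describes optional absorbers or mode filters. It commutes with rotations and reflections.
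- The gain profile $p(r)\ge0$ is bounded and supported in an annulus $0<r_1\le r\le r_2<1$. The factor $n(r,\theta,\xi)$ is measurable.
- The optional noise-free Kerr term $k$ is real, smooth, and constant at large intensities.
- $F$ collects small corrections, including additive noise, residual detunings, local fields and the error in Eq. (5).

The map $U\mapsto\mathcal N(U)$ has bounded first and second derivatives pointwise, so solutions exist for all $\xi$.

Transverse integrals and the $L^2$ norm $\|\cdot\|$ use the measure $r\,dr\,d\theta/2\pi$. The normalized modes of $H$ are $\phi_j=f_j(r)e^{im_j\theta}$. Their eigenvalues are $E_j>0$ and their losses are $\kappa_j=(\phi_j,\mathcal D\phi_j)$. Let $f(r)e^{\pm iS\theta}$ be the nodeless doublet of charge $S\ge1$, with eigenvalue $E_S$. We normalize its loss to one, require $\int pf^2=1$, and write

$$
\langle\,\cdot\,\rangle=\int(\,\cdot\,)\,pf^2 .
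$$

Then $1/\eta$ is the attenuation length of the doublet, and $R>1$ is its ratio of unsaturated gain to loss.

We assume that four-wave mixing out of the doublet is not phase-matched:

$$
E_j+E_l=2E_S\quad\text{only if both modes belong to the doublet.}\tag{7}
$$

For $V=0$ the numbers $2E$ are the squared Bessel zeros $5.78$, $14.68$, $26.37$, $30.47$, $40.71$, $49.22,\dots$, and different orders share no zero [16]. Thus (7) holds for $S=1,2$.

For any finite set of charges, (7) can be enforced by an arbitrarily weak $V$. Only finitely many pairs $E_j<E_S<E_l$ can be resonant, and the first-order shift of each mismatch is $\int V(f_j^2+f_l^2-2f^2)$. The bracket is not identically zero, since $f_l^2$ dominates at large imaginary $r$. Hence one profile makes all these shifts nonzero, and a small multiple of it removes the resonances.

For $n=1$, $F=0$ and small $\eta$, Eq. (6) has a stationary vortex within $O(\eta)$ of

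$$
u_*=\sqrt{P_*}\,fe^{iS\theta},\qquad R\langle q(P_*f^2)\rangle=1.\tag{8}
$$

This follows from the implicit function theorem in the sector $e^{iS\theta}$. The gain balance has a nonzero derivative in $P_*$, the imaginary part of the projected equation fixes the propagation constant, and $H-E_S$ is invertible on the other modes of the sector.

## III. Two-mode description of vortex solitons and the critical noise level

Let $\Pi$ be the projector onto the doublet. We remove the factor $e^{-iE_S\xi}$ and denote derivatives with respect to $\tau=\eta\xi$ by dots. In this section we study

$$
2\dot u=\Pi\mathcal N(u)-u,\qquad u=\sqrt2 f\,(z_1\cos S\theta+z_2\sin S\theta),\tag{9}
$$

for arbitrary measurable noise with $|n-1|\le\epsilon<1$.

The power is $P=|z|^2$. The angular momentum is $SJ$, where $J=2\,\mathrm{Im}(z_1^*z_2)$. The matrix $\mathsf C=2\,\mathrm{Re}\,zz^\dagger$ has eigenvalues $\lambda_\pm=P\pm\sqrt{P^2-J^2}$. In its principal axes,

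$$
I=|u|^2=f^2\left[\lambda_+\cos^2\tfrac\psi2+\lambda_-\sin^2\tfrac\psi2\right],\qquad\psi=2S(\theta-\theta_0).\tag{10}
$$

The charge is $S\,\mathrm{sgn}J$. It can change only when $\lambda_-=0$, that is, when the ring breaks into $2S$ lobes.

The gain acts on $z$ through a real symmetric matrix $\mathsf G$ and contributes $\frac12(\mathsf{GC}+\mathsf{CG})$ to $\dot{\mathsf C}$. The Kerr term conserves $P$ and $J$. Hence, for almost all $\tau$,

$$
\begin{gathered}
\dot\lambda_\pm=(G_\pm-1)\lambda_\pm,\qquad \dot J=(G-1)J,\\
G_\pm=R\langle nq(I)(1\pm\cos\psi)\rangle,\qquad G=R\langle nq(I)\rangle .
\end{gathered}\tag{11}
$$

Consider a broken ring $(\lambda_+,\lambda_-)=(A,0)$, with intensity $I_A=Af^2\cos^2(\psi/2)$, and put $q_A=q(I_A)$. Define $\epsilon_c$ as the least value of $\|n-1\|_\infty$ over static patterns that give $G_+=G_-=1$ for some $A\ge0$. With $\zeta=n-1$, these two constraints say that

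$$
\langle\zeta q_A(t-\cos\psi)\rangle=t/R-\langle q_A(t-\cos\psi)\rangle\quad\text{for all real }t.
$$

This is a classical moment problem [17]. By the Hahn–Banach theorem, the least $\|\zeta\|_\infty$ is the norm of the prescribed functional on the span of $q_A$ and $q_A\cos\psi$ in the weighted space $L^1$. Therefore

$$
\boxed{\;\epsilon_c(R)=\min_{A\ge0}\ \sup_{t\in\mathbb R}\frac{\left|\langle q_A(t-\cos\psi)\rangle-t/R\right|}{\langle q_A\,|t-\cos\psi|\rangle}\;}\tag{12}
$$

For each $A$ the optimal $\zeta$ is a multiple of the sign of an affine function of $\cos\psi$. It has constant modulus and is even in $\psi$. The minimum over $A$ exists by continuity, because the required noise diverges as $A\to\infty$.

We have $0<\epsilon_c<1-1/R$. For the first inequality, $n=1$ gives $G_\pm=R$ when $A=0$, and $G_->G_+$ when $A>0$ because $q$ decreases. For the second, take a small $A>0$. The pattern $n=1/(Rq_A)$ meets the constraints with $\|\zeta\|_\infty=1-1/R$, and it is not optimal because $|\zeta|$ varies. Since $A=0$ requires $\langle n\rangle=1/R$, the optimal $A$ is positive.

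If $\epsilon<1-1/R$, each allowed pattern determines a unique $A(n)>0$ with $G_+=1$. Continuity along the segment from $1$ to $n$ gives the criterion

$$
\epsilon<\epsilon_c\iff G_->1\text{ at }A(n)\text{ for every allowed }n.\tag{13}
$$

**Noise below the critical level.** Call a compact set $\mathcal K\subset\{J>0\}$ *trapping* if it has two properties. It contains $u_*$ in its interior. For each $T>0$, the solutions starting in $\mathcal K$ lie at $\tau=T$ in one compact subset of its interior, for all allowed noises. We construct such a set for $\epsilon<\epsilon_c$, following the idea of average Lyapunov functions in population dynamics [18].

At fixed $A$, the attainable pairs $(G_+-1,G_--1)$ form a compact convex set. By (13) it misses the ray $\{0\}\times(-\infty,0]$. Separation gives numbers $s$ and $s'\ge0$ such that $s(G_+-1)+s'(G_--1)>0$ on this set. By compactness we may increase $s'$ slightly, and then normalize it to one.

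The same $s$ works for nearby $A$. On any compact interval of $A$, a partition of unity therefore yields a continuous function $s(A)$ and a constant $c_1>0$ with

$$
G_--1+s(A)(G_+-1)\ge2c_1 .
$$

The power obeys $\dot P=R\int npIq(I)-P$. Since $(1-\epsilon)R>1$ and $Iq$ is bounded, $P$ strictly increases at a small $P_0<P_*$ and strictly decreases at a large $P_1>P_*$. Between these values $\lambda_+\in[P_0,2P_1]$. The rates $G_\pm$ differ from their values at $\lambda_-=0$ by $O(\lambda_-)$. Hence, for small $\lambda_-$ and any allowed noise,

$$
\mathcal W=\ln\lambda_-+\int_{P_0}^{\lambda_+}s(A)\frac{dA}{A}\qquad\text{satisfies}\qquad\dot{\mathcal W}\ge c_1 .
$$

For large $W_0$ the set

$$
\mathcal K_1=\{J>0,\ P_0\le P\le P_1,\ \mathcal W\ge-W_0\}\tag{14}
$$

is trapping, because solutions cross each of its faces inward at a uniformly positive rate.

**Noise at the critical level.** Take the optimal pair $(A,n)$ and rotate the pattern through an angle $\alpha(\tau)/S$. Seek $z=e^{i\varphi}O(\alpha)(X,iY)^T$, where $O$ is a rotation matrix and $X,Y$ are real. As $n$ is even in $\psi$, the gain and Kerr matrices are diagonal in the rotated axes. Call the Kerr entries $K_\pm$. Equation (9) becomes

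$$
\begin{gathered}
2\dot X=(G_+-1)X,\qquad 2\dot Y=(G_--1)Y,\\
\dot\alpha=\frac{(K_+-K_-)XY}{2(X^2-Y^2)},\qquad\dot\varphi=\frac{K_+}2+\frac{\dot\alpha Y}{X}.
\end{gathered}\tag{15}
$$

The rate $\dot\alpha$ is regular, since $K_+=K_-$ when $X^2=Y^2$. Put $\lambda_+=2X^2$ and $\lambda_-=2Y^2$, without ordering them. The Volterra function $\mathcal L=\lambda_+-A\ln\lambda_++\lambda_-$ obeys

$$
\dot{\mathcal L}=2R\left\langle nf^{-2}\,[q(I)-q(I_A)]\,(I-I_A)\right\rangle .
$$

This is negative except at $(A,0)$. The solution starting at $u_*$ therefore tends to the broken ring. Once $Y$ is small enough, any fixed weak force added to its equation carries it through zero and reverses the charge.

**Strong saturation.** Let $\ell=\beta^{-1/2}/\min f^2$ and $q_*=q(2\ell\max f^2)$, with the extrema taken over the annulus. We claim that

$$
\mathcal K_2=\{J>0,\ \lambda_-\ge\ell,\ \lambda_+^2\le144\,\ell R\lambda_-\}
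$$

is trapping whenever

$$
\epsilon<1-C_1R^{-3/4},\qquad C_1=\pi\sqrt3/q_* .\tag{16}
$$

The integrand of $G_+-\frac12G_-$ is positive only where $\cos\psi>-\frac13$. There $q\le1/(\beta I^2)\le9\ell^2/\lambda_+^2$, so $G_+-\frac12G_-\le36R\ell^2/\lambda_+^2$. On the face $\lambda_+^2=144\ell R\lambda_-$ this gives

$$
\frac{d}{d\tau}\ln\frac{\lambda_+^2}{\lambda_-}=2G_+-G_--1\le-\frac12 .
$$

On the face $\lambda_-=\ell$ we have $\lambda_+\le12\ell\sqrt R$. The angles with $\cos^2(\psi/2)\le(12\sqrt R)^{-1}$ occupy a fraction at least $R^{-1/4}/(\pi\sqrt3)$ of the circle. At those angles $I\le2\ell f^2$ and $1-\cos\psi\ge1$. Thus $G_-\ge(1-\epsilon)R^{3/4}/C_1>1$. Finally, (8) and (16) give $\ell<P_*\le\ell\sqrt R$, so $u_*$ is an interior point.

The exponent $3/4$ is optimal. Take $n=1$ where $\cos\psi\ge\frac13$, and $n=1-\epsilon>1/R$ elsewhere. For large $R$, the equality $G_+=1$ forces $A\ge\mathrm{const}\cdot\sqrt R$. Since $q\le1/(1+I)$, we have $\langle q_A\rangle\le(A\min f^2)^{-1/2}$. Hence

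$$
G_-\le\tfrac12G_++2(1-\epsilon)R\langle q_A\rangle\le\tfrac12+C(1-\epsilon)R^{3/4}.
$$

By (13) there is a constant $C_2>0$ such that

$$
\epsilon_c\le1-C_2R^{-3/4}\quad\text{for large }R.\tag{17}
$$

**Two explicit limits.** As $R\to1$, both $\zeta$ and $A$ are $O(R-1)$. Put $a=\frac12(1+\beta)A\langle f^2\rangle$. To first order the constraints are $\langle\zeta\rangle=a-(R-1)$ and $\langle\zeta\cos\psi\rangle=a/2$, whence $\langle\zeta(2\cos\psi-1)\rangle=R-1$. The smallest solution is proportional to $\mathrm{sgn}(2\cos\psi-1)$, and it has $a>0$. Second-order errors can be removed by adding a combination of $1$ and $\cos\psi$ of that order. Since $\langle|2\cos\psi-1|\rangle=\frac13+2\sqrt3/\pi$,

$$
\epsilon_c=\frac{3\pi}{\pi+6\sqrt3}\,(R-1)+O\big((R-1)^2\big).\tag{18}
$$

The coefficient, about $0.70$, is independent of the charge and of the fiber.

For a thin annulus and $\beta\to1$, put $Z^2=1+Af^2$ and substitute $\tan(\psi/2)=Z\tan(\Theta/2)$. Then $G_+=RM_+/Z^3$ and $G_-=RM_-/Z$, where $M_\pm$ is the mean of $n(1\pm\cos\Theta)$ over $\Theta$. Criterion (13) becomes $R^2>\max M_+/M_-^3$. At fixed $M_-$, the largest $M_+$ occurs for $n=1+\epsilon$ on an interval $|\Theta|<\Theta_0$ and $n=1-\epsilon$ elsewhere. Thus $\epsilon<\epsilon_c$ exactly when

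$$
R^2>\max_{0\le\Theta_0\le\pi}\frac{1-\epsilon+2\epsilon(\Theta_0+\sin\Theta_0)/\pi}{\left[1-\epsilon+2\epsilon(\Theta_0-\sin\Theta_0)/\pi\right]^3}.\tag{19}
$$

The level $\epsilon=0.5$ requires $R$ above about $2.6$, with $\Theta_0\approx0.8$. The level $\epsilon=0.9$ requires $R$ above about $22$, with $\Theta_0\approx0.47$.

## IV. Stability of optical vortices under large perturbations of the pump and the density

We return to Eq. (6) with all its modes. A perturbation phase-matched to a mode beat acts as a mode-converting grating, so we measure such components separately:

$$
[\zeta]_\omega=\sup_{0\le\xi_2-\xi_1\le1/\eta}\ \eta\left\|\int_{\xi_1}^{\xi_2}\zeta(\cdot,\xi)\,e^{i\omega\xi}d\xi\right\| .
$$

Fix any $n_{\max}\ge2$. We say that a level $\epsilon<1$ is *tolerated* if there are $h,c_0>0$ and a finite set $\mathcal B$ of nonzero wave numbers with the following property. Suppose that

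$$
\begin{gathered}
\eta\le h,\qquad\|U(0)-u_*\|\le h,\qquad\|F\|\le h(1+\|U\|),\\
n=1+\zeta_1+\zeta_2\in[0,n_{\max}],\qquad|\zeta_1|\le\epsilon,\\
[\zeta_1]_\omega\le h\ \ (\omega\in\mathcal B),\qquad[\zeta_2]_\omega\le h\ \ (\omega\in\mathcal B\cup\{0\}).
\end{gathered}\tag{20}
$$

Then, for all $\xi\ge1/\eta$, we have $|U|\ge c_0$ on the annulus and $U$ winds $S$ times around it.

The part $\zeta_1$ includes frozen or slowly varying patterns of any transverse shape. Indeed, integration by parts gives $[\zeta_1]_\omega\le C(\eta+\sup\|\partial_\xi\zeta_1\|)/|\omega|$. The part $\zeta_2$ includes rapid noise of zero mean, which need not be small.

**Main result.** *Assume (7) and $R>1$.*

*(a) No level $\epsilon\ge\epsilon_c(R)$ is tolerated.*

*(b) Every level $\epsilon<\epsilon_c(R)$ is tolerated if, for some $\vartheta<1$,*

$$
\sum_{j:\,E_j=E}f_j(r)^2\le\vartheta\,\kappa_E\,f(r)^2,\qquad\kappa_E=\min_{E_j=E}\kappa_j,\tag{21}
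$$

*on the annulus, for each eigenvalue $E\ne E_S$ up to $E_0=(1+Rn_{\max}\sup p)/\gamma$.*

*(c) Without assumption (21), every level $\epsilon<1-C_1R^{-3/4}$ is tolerated.*

By (a), (c) and (17), the tolerance falls short of 100% by an amount of exact order $R^{-3/4}$. Part (c) needs no mode filter, so at sufficiently large gain it applies to any finite set of charges in one fiber.

The proof uses resonant averaging, developed for weakly nonlinear Ginzburg–Landau equations on distances of order $1/\eta$ in Ref. [19]. We derive the estimates directly and iterate them with the trapping sets. Write $U=u+v$ with $u=\Pi U$. Fix $T\ge1$, and suppose that $u(0)$ lies in a fixed compact set and $\|v(0)\|\le\rho\le1$. Constants $C$ may depend on $T$, but not on $\rho$, $h$ or $\mathcal B$.

*Oscillating terms.* Call a function of $\tau$ *negligible* if its integrals over subintervals of $[0,T]$ can be made uniformly as small as we please, by first enlarging $\mathcal B$ and then decreasing $h$. Integration by parts shows that a bounded, uniformly Lipschitz weight preserves this property.

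The power balance for (6) bounds $\sup\|U\|$ and $\int_0^T(U,HU)\,d\tau$ by $C$. The modes with $E_j>M$ therefore contribute at most $C/M$ to $\int_0^T\|U\|^2d\tau$. For the remaining modes, the amplitudes $e^{i(E_j-E_S)\tau/\eta}(\phi_j,U)$ are Lipschitz in $\tau$, uniformly in $\eta$. In particular, so is $u$.

Consider a term that is linear or quadratic in spectral components of $v$ and $v^*$, with coefficients formed from $B$, $\mathcal N(u)$ or its first derivatives. Up to an integrated error $CM^{-1/2}$, it is a finite sum of modal terms. Each has a Lipschitz amplitude, at most one factor $n$, and an exponential $e^{i\omega\tau/\eta}$ with

$$
\pm\omega=E_j-E_S,\qquad E_j-E_l,\qquad\text{or}\qquad E_j+E_l-2E_S .
$$

Choose $M$ large and put all nonzero values of $\omega$ into $\mathcal B$. By (20), the terms with $\omega\neq0$ are negligible. In the terms with $\omega=0$, we may replace $n$ by $\bar n=1+\zeta_1$ with negligible error. By (7), only the second type of frequency can vanish.

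*A preliminary bound.* Since $\mathcal N$ is Lipschitz and $B\ge0$,

$$
\frac d{d\tau}\|v\|^2+\gamma(v,Hv)\le C\|v\|^2+\mathrm{Re}\,(v,\mathcal N(u)-Bu+F).
$$

The last term is negligible. Given $\rho$, we can thus choose $\mathcal B$ and $h$ so that Gronwall's inequality yields

$$
\sup_{[0,T]}\|v\|^2+\int_0^T(v,Hv)\,d\tau\le C\rho^2.\tag{22}
$$

Let $\bar u$ solve (9) with the noise $\bar n$ and $\bar u(0)=u(0)$. The equation for $u$ differs from that for $\bar u$ by $O(\|v\|)$ and negligible terms. Hence

$$
\sup_{[0,T]}\|u-\bar u\|\le C\rho.\tag{23}
$$

These estimates also give pointwise control. The spectral theorem gives $\|H^{3/4}e^{-(i/\eta+\gamma/2)H\tau}\|\le C\tau^{-3/4}$. Duhamel's formula over a unit interval then bounds $\|H^{3/4}U\|$ for $\tau\ge1$. By interpolation and the Sobolev embedding in two dimensions,

$$
\|v\|_\infty\le C\|H^{5/8}v\|\le C\|v\|^{1/6}\|H^{3/4}v\|^{5/6}\le C\rho^{1/6}.\tag{24}
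$$

*Proof of (a).* Take $U(0)=u_*$, $F=\zeta_2=0$ and the rotating pattern of Eq. (15). For any proposed $c_0$, there is a $T\ge1$ at which the two-mode solution has modulus below $c_0/2$ somewhere on the annulus. Switch the noise off after $T$. By the Riemann–Lebesgue lemma, $[\zeta_1]_\omega\to0$ as $\eta\to0$ for each $\omega\ne0$. Since $v(0)=0$, Eqs. (23) and (24) hold with arbitrarily small $\rho$. Thus for small $\eta$ all conditions (20) hold, yet $\min|U|<c_0$ on the annulus.

*Decay of the other modes.* For (b) and (c), split $v$ into blocks: one for each eigenvalue $E\le E_0$ other than $E_S$, and one for all higher modes. Expand

$$
\mathcal N(u+v)=\mathcal N(u)+a_1v+a_2v^*+O(|v|^2),\qquad
\mathrm{Re}\,a_1=Rnp\,(Iq)'\big|_{I=|u|^2}.
$$

In the power balance of a block $y$, the source terms, the $a_2$ terms and the couplings to other blocks are negligible. Within one eigenspace $\mathcal D$ is diagonal, because the modes there have different $m_j$. The remainder is at most $C\|y\|\|v\|_{L^4}^2\le C\|v\|(v,Hv)$. By (22), its integral is $O(\rho^3)$. Replacing $u$ by $\bar u$ costs another $O(\rho^3)$. Up to these errors,

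$$
\frac d{d\tau}\|y\|^2\le\Lambda_E\|y\|^2,\qquad
\Lambda_E=\max_{H\phi=E\phi,\ \|\phi\|=1}R\int\bar np\,(Iq)'\,|\phi|^2-\kappa_E,\tag{25}
$$

where now $I=|\bar u|^2$. For the high block the same inequality holds with the rate $-1$, by the choice of $E_0$ and the bound $(Iq)'\le q\le1$.

Suppose that, for all two-mode solutions starting in a trapping set $\mathcal K$,

$$
\int_0^T\Lambda_E\,d\tau\le-1\quad\text{for every low block}.\tag{26}
$$

Apply Gronwall's inequality to each block and sum. This gives $\|v(T)\|^2\le e^{-1}\rho^2+C\rho^3$, plus an arbitrarily small error. Choose first $\rho$, then $\mathcal B$ and $h$. We obtain $\|v(T)\|\le\rho$, and (23) gives $u(T)\in\mathcal K$.

The initial assumptions are thus restored at $\tau=T$, and the argument repeats indefinitely with the same constants. On $\mathcal K$ the quantity $\lambda_-$ has a positive lower bound. By (10), (23) and (24), for small $\rho$ the field $U$ stays away from zero on the annulus. It has the winding number of $\bar u$, which is $S$. It remains to verify (26).

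*Proof of (b).* Use $\mathcal K_1$. The Cauchy–Schwarz inequality and (21) give $|\phi|^2\le\vartheta\kappa_Ef^2$ in (25). Since $(Iq)'\le q$, we get $\Lambda_E\le\kappa_E(\vartheta G-1)$. By (11),

$$
\int_0^TG\,d\tau=T+\ln\frac{J(T)}{J(0)}\le T+\ln\frac{\max_{\mathcal K_1}J}{\min_{\mathcal K_1}J}.
$$

As $\vartheta<1$, condition (26) holds for large $T$.

*Proof of (c).* Use $\mathcal K_2$. There $I\ge\beta^{-1/2}$ on the annulus, so $(Iq)'=(1-\beta I^2)q^2\le0$. Hence $\Lambda_E\le-\kappa_E$, and (26) again holds for large $T$. This completes the proof.

Condition (21) involves finitely many modes. For every $S$ it can be met by a filter $B$ that adds loss to those modes alone. For $S=1$, a plain capillary with a thin axial absorber is enough, as we now check.

Take $V=B=0$, so that the losses are proportional to the squared Bessel zeros $j_{ml}^2$. Define

$$
T_{ml}(r)=\frac{f_{ml}(r)^2}{j_{ml}^2}=\frac{2J_m(j_{ml}r)^2}{j_{ml}^2J_{m+1}(j_{ml})^2}.
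$$

For the other doublets, (21) reads $2T_{ml}\le\vartheta T_{11}$. The diagonal of the radial Green function gives $\sum_lT_{ml}=(1-r^{2m})/2m$. At $r=1/2$, tabulated Bessel functions give:

| $m$ | $T_{m1}$ | $\sum_{l\ge2}T_{ml}$ |
|---|---|---|
| 1 | 0.283 | 0.092 |
| 2 | 0.136 | 0.098 |
| 3 | 0.064 | 0.100 |

For $m\ge4$ the whole sum is below $1/8$. All these doublets therefore satisfy (21) with $\vartheta=0.98$ on a narrow annulus around $r=1/2$.

For $m=0$ the series converges uniformly on the annulus to $\ln(1/r)$, so only finitely many modes can violate (21). An absorber of strength $b_0/r_0^2$ on $r<r_0$ raises their losses by amounts tending to $b_0f_{0l}(0)^2/2$ as $r_0\to0$. It raises the loss of the vortex only by $O(b_0r_0^2)$. Taking $b_0$ large and then $r_0$ small establishes (21) with $\vartheta=0.99$, for every $R$.

Hard excitation, as considered in Ref. [8], is also covered. A bleachable absorber $F=-a_0U/(1+|U|^2/I_0)$ makes the dark state linearly stable for large $a_0$. Since $|F|\le a_0\sqrt{I_0}/2$, it satisfies (20) when $I_0$ is small.

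Finally, let $\zeta_2$ consist of independent, bounded, zero-mean layers of thickness $\xi_{\rm rnd}$. A Hilbert-space martingale with increments bounded by $d_i$ exceeds $h$ in norm with probability at most $2\exp(-h^2/2\sum d_i^2)$ [20]. Over a window of length $2/\eta$ we have $\sum d_i^2=O(\eta\xi_{\rm rnd})$. Summing over windows and over $\mathcal B\cup\{0\}$ bounds the probability that the condition on $\zeta_2$ fails. If the other conditions (20) hold at a tolerated level, then

$$
\Pr\{\text{the charge is lost for some }\xi\in[1/\eta,L]\}\le C(1+\eta L)\exp\left(-\frac{c_2}{\eta\,\xi_{\rm rnd}}\right),\qquad c_2>0.\tag{27}
$$

Such noise gives an exponentially long lifetime at any fixed amplitude compatible with $n\ge0$.

## V. Conclusion

The closed Λ-scheme cannot compensate the losses of a stationary vortex, whereas the repumped scheme can. In the repumped fiber the tolerable noise never exceeds the level (12), and it reaches that level under condition (21). At the critical level a suitable perturbation breaks the ring into lobes. The tolerance tends to 100% with the sharp exponent $3/4$, and the stability holds over unlimited distances. Density noise by itself therefore gives no reason to condense the gas.

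These results concern guided vortices in a dilute, resonantly driven gas, with a scalar probe and a weak, prescribed pump. They do not establish the stability of the self-trapped solutions of the cubic–quintic equation of Ref. [8]. Our levels are worst-case bounds for a different regime, so they are not directly comparable with the root-mean-square values reported there. We have also not estimated the constant $h$, which sets how long the attenuation length must be. Strong refractive noise, as in a far-detuned or dense gas, remains to be treated.
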